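\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\diverge}{div}
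\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Viscous traveling waves with Navier boundary conditions]{A short construction of viscous traveling waves with Navier boundary conditions and of their no-slip limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koganemaru and Tice constructed small traveling waves for the free boundary incompressible Navier-Stokes equations with a nonlinear Navier-slip law on a flat bottom. For linear laws they showed that these waves converge weakly to no-slip waves as the slip parameter tends to zero. We give a short, self-contained proof of both theorems. The linear theory is reduced to one estimate for an ordinary differential system, and a normalization of the slip condition makes the no-slip problem an endpoint of the same contraction argument. As a result, the limit holds in norm, for nonlinear laws as well, and at a linear rate in the norm with one derivative fewer.
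\end{abstract}

\maketitle

\section{Introduction}

Traveling waves on an inviscid fluid have been studied since the nineteenth century, whereas the existence theory for viscous waves, driven by a force and a stress that travel with them, goes back only to Leoni-Tice \cite{LT}. Koganemaru-Tice \cite{KT} extended this theory to a fluid that slips along its bottom according to Navier's law. They proved that small data generate a locally unique wave and that, when the law is linear, the wave converges weakly to the no-slip wave as the slip parameter vanishes. Our aim is to prove both results by a shorter and more elementary argument, which also strengthens the second.

\subsection{Problem formulation}

Let $n\ge2$ and $b>0$, and write $y=(y',y_n)$ for vectors in $\R^n$. The fluid fills the set $\Omega_{b+\eta}=\{0<x_n<b+\eta(x')\}$, which lies between the bottom $\Sigma_0=\{x_n=0\}$ and the unknown surface $\Sigma_{b+\eta}=\{x_n=b+\eta(x')\}$. We set viscosity and gravity equal to one. In a frame moving with velocity $\gamma e_1$, the fluid velocity $v$ and the pressure $q$ (with its hydrostatic part removed) satisfy
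\begin{equation}\label{eq:eulerian}
\begin{cases}
\diverge S(q,v)+(v-\gamma e_1)\cdot\nabla v+(\nabla'\eta,0)=\ff+f & \text{in }\Omega_{b+\eta},\\
\diverge v=0 & \text{in }\Omega_{b+\eta},\\
v\cdot\cN+\gamma\p_1\eta=0 & \text{on }\Sigma_{b+\eta},\\
S(q,v)\cN=(-\sigma\cH(\eta)I+\cT+T)\cN & \text{on }\Sigma_{b+\eta},\\
-\alpha(S(q,v)e_n)'=A(v)',\quad v_n=0 & \text{on }\Sigma_0.
\end{cases}
\end{equation}
Here $\sigma\ge0$ is the surface tension coefficient and
\[
S(q,v)=qI-\D v,\qquad \D v=\nabla v+(\nabla v)^\intercal,\qquad \cN=(-\nabla'\eta,1),\qquad
\cH(\eta)=\diverge'\frac{\nabla'\eta}{\sqrt{1+\abs{\nabla'\eta}^2}}.
\]
The force $\ff$ and the stress $\cT$ are given functions on $\R^n$, while $f$ and $T$ are given functions of $x'$ alone. The slip law $A:\R^n\to\R^n$ is smooth and, for some $\theta,\delta>0$, obeys
\begin{equation}\label{eq:A}
A(0)=0,\qquad A(y)\cdot y>0\ \text{ for }y\neq0,\qquad A(y)\cdot y\ge\theta\abs{y}^2\ \text{ for }\abs{y}<\delta.
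\end{equation}
Because $v_n=0$ on $\Sigma_0$, the slip condition reads $\alpha\p_nv'=A(v)'$. We allow the slip parameter $\alpha$ to vanish. In that case $A(v)\cdot v=0$ on $\Sigma_0$, so the last line of \eqref{eq:eulerian} is equivalent to the no-slip condition $v=0$.

\subsection{Previous work}

The no-slip theory of \cite{LT} was extended to several layers by Stevenson-Tice \cite{STmulti} and to inclined or periodic layers by Koganemaru-Tice \cite{KTincl}. Stevenson-Tice also treated compressible fluids \cite{STcomp} and the limit of zero speed \cite{STslow}. More recently, Choi-Tice \cite{CT} added heat conduction and Banihashemi-Nguyen \cite{BN} constructed large periodic waves.

The linear analysis in \cite{LT,STmulti,KT,CT} follows a common plan. One first solves a Stokes problem without $\eta$, by way of weak solutions and elliptic regularity. Adding the kinematic condition makes this problem overdetermined, and its range is described through an adjoint problem. The free surface is then found by dividing by a Fourier symbol whose asymptotics must be determined. For the limit $\alpha\to0$, the paper \cite{KT} further uses an implicit function theorem on $\alpha$-dependent spaces, a compactness argument, and the existing no-slip theory.

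In fixed bounded domains, the passage from slip to no-slip was studied by Kelliher \cite{Kel} and by Acevedo-Amrouche-Conca-Ghosh \cite{AACG}. The latter authors proved uniform $W^{1,p}$ bounds and strong convergence for stationary flows. Saal \cite{Saal} analyzed the Stokes system in a half-space for the whole family of Robin conditions.

\subsection{Reformulation in a fixed domain}

We use the flattening of \cite{KT}. Fix a smooth monotone function $\varphi$ on $\R$ that equals $0$ on $(-\infty,b/4]$ and $1$ on $[3b/4,\infty)$. Put $\Omega=\R^{n-1}\times(0,b)$, $\Sigma_b=\{x_n=b\}$, and
\[
\fF(x)=x+\varphi(x_n)\eta(x')e_n,\qquad J=\det\nabla\fF=1+\varphi'\eta,\qquad \cA=(\nabla\fF)^{-\intercal}.
\]
A subscript $\cA$ on a differential operator means that $\nabla$ is replaced by
\[
\nabla_\cA=\cA\nabla=(\nabla'-J^{-1}\varphi\nabla'\eta\,\p_n,\ J^{-1}\p_n).
\]
Since $\cA=I$ near $\Sigma_0$, the equations for $u=v\circ\fF$ and $p=q\circ\fF$ are
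\begin{equation}\label{eq:flat}
\begin{cases}
\diverge_\cA S_\cA(p,u)+(u-\gamma e_1)\cdot\nabla_\cA u+(\nabla'\eta,0)=\ff\circ\fF+f & \text{in }\Omega,\\
\diverge_\cA u=0 & \text{in }\Omega,\\
u\cdot\cN+\gamma\p_1\eta=0 & \text{on }\Sigma_b,\\
S_\cA(p,u)\cN=(-\sigma\cH(\eta)I+\cT\circ\fF+T)\cN & \text{on }\Sigma_b,\\
\alpha\p_nu'=A(u)',\quad u_n=0 & \text{on }\Sigma_0.
\end{cases}
\end{equation}

\subsection{Main results and discussion}

The parameters $(\alpha,\gamma)$ range over $\cP=[0,\infty)\times(\R\setminus\{0\})$, and the data $d=(\cT,T,\ff,f)$ range over
\[
\cD^s=H^{s+3}(\R^n;\R^{n\times n}_{\mathrm{sym}})\times H^{s+1/2}(\R^{n-1};\R^{n\times n}_{\mathrm{sym}})\times H^{s+2}(\R^n;\R^n)\times H^s(\R^{n-1};\R^n).
\]
Solutions $w=(u,p,\eta)$ are sought in the space $\cX^s\subset H^{s+2}\times H^{s+1}\times X^{s+5/2}$ of Definition~\ref{def:spaces}. Both spaces are the same as in \cite{KT}. The first theorem concerns well-posedness.

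\begin{thm}[Proved in Section~\ref{sec:solve}]\label{thm:main}
Let $s\ge1+\floor{n/2}$ be an integer, and let $A$ be a smooth map satisfying \eqref{eq:A}. Assume that $\sigma>0$, or that $\sigma=0$ and $n=2$. Then there are an open ball $\cO^s\subset\cX^s$ centered at the origin and a relatively open set $\cW^s\subset\cP\times\cD^s$ with these properties.
\begin{enumerate}
\item Each $(u,p,\eta)\in\cO^s$ belongs to
\[
C_0^{s+1-\floor{n/2}}(\Omega;\R^n)\times C_0^{s-\floor{n/2}}(\Omega)\times C_0^{s+1-\floor{(n-1)/2}}(\R^{n-1})
\]
and satisfies $\max\abs{\eta}\le b/2$. The associated map $\fF$ is a $C^{s+1-\floor{(n-1)/2}}$ diffeomorphism.
\item The set $\cW^s$ contains $\cP\times\{0\}$.
\item If $(\alpha,\gamma,d)\in\cW^s$, then \eqref{eq:flat} has exactly one classical solution in $\cO^s$.
\item The solution map $\cW^s\to\cO^s$ is continuous. On the open set $\cU^s=\cW^s\cap\{\alpha>0\}$ it is $C^1$ and locally Lipschitz.
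\end{enumerate}
\end{thm}

The second theorem describes the no-slip limit.

\begin{thm}[Proved in Section~\ref{sec:limit}]\label{thm:limit}
In the setting of Theorem~\ref{thm:main}, let $\gamma_*\neq0$. Then $(\gamma_*,0)$ has an open neighborhood $V(\gamma_*)\subset(\R\setminus\{0\})\times\cD^s$ with $[0,1]\times V(\gamma_*)\subset\cW^s$, and for every $(\gamma,d)\in V(\gamma_*)$ the solutions $w_\alpha\in\cO^s$ of \eqref{eq:flat}, $0\le\alpha\le1$, have these properties.
\begin{enumerate}
\item $w_0$ is the only solution in $\cO^s$ of the no-slip problem, that is, of \eqref{eq:flat} with its last line replaced by $u=0$.
\item $w_\alpha\to w_0$ in the norm of $\cX^s$ as $\alpha\to0$.
\item $\norm{w_\alpha-w_0}_{\cX^{s-1}}\le C\alpha\norm{d}_{\cD^s}$, with $C$ independent of $\alpha$, $\gamma$, and $d$.
\end{enumerate}
\end{thm}

Restricted to $\cU^s$, Theorem~\ref{thm:main} is \cite[Theorem 1.1]{KT}. Theorem~\ref{thm:limit} contains \cite[Theorem 1.2]{KT}, which asserts weak convergence for linear $A$. Two changes of approach account for the shorter proof.

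First, we solve the whole linearized system, $\eta$ included, one horizontal frequency at a time. At each frequency it is an ordinary differential system with $2n$ free constants and $2n$ boundary conditions, so existence follows from an a priori estimate. The term in the energy identity that is quadratic in $\eta$ is imaginary, which gives control of the velocity. The pressure and the surface are then read off from the equations. No weak solutions, elliptic regularity theory, adjoint problem, or symbol asymptotics are needed.

Second, we write the slip condition as
\begin{equation}\label{eq:M}
M_\alpha\big(A(u)'-\alpha\p_nu'\big)=0,\qquad M_\alpha=(1+\alpha\Lambda)^{-1},\qquad \Lambda=(1-\Delta')^{1/2}.
\end{equation}
Without $M_\alpha$, the natural target space of this boundary operator jumps from $H^{s+1/2}$ to $H^{s+3/2}$ at $\alpha=0$. With it, the target is always $H^{s+3/2}$, and the linearization is invertible uniformly down to $\alpha=0$. One contraction then solves the slip and no-slip problems together, and the no-slip limit is the continuity of its fixed point.

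One further point needs care. The neighborhood in which a contraction or the implicit function theorem gives uniqueness depends on $(\alpha,\gamma)$, while $\cO^s$ must not. Proposition~\ref{prop:small} closes this gap by means of the nonlinear energy identity.

Several ingredients come from earlier work. The spaces $X^t$ and the $\dot H^{-1}$ condition on the linear data are due to \cite{LT}. The frequency-wise energy identity is used with zero data in \cite{LT,KT} to prove injectivity. Direct estimates for linearized no-slip problems, with $\eta$ kept among the unknowns, appear in \cite{STcomp,STslow}, as does the no-slip form of the nonlinear energy identity. A parameter-dependent Fourier multiplier, acting on $\eta$, is used in \cite{STslow} to handle the limit $\gamma\to0$. We invoke no result from these papers. Besides basic Sobolev theory, the contraction principle, and the usual implicit function theorem, we use only the inequalities of Korn and Moser quoted in Appendix~\ref{sec:tools}.

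\subsection{Notational conventions and outline of the article}

The hypotheses of Theorem~\ref{thm:main} are in force throughout. We identify $\Sigma_0$ and $\Sigma_b$ with $\R^{n-1}$. A hat denotes the unitary Fourier transform in $x'$, normalized so that $\nabla'$ becomes $i\xi$. We put
\[
\lambda=(1+\abs{\xi}^2)^{1/2},\qquad \omega=\abs{\xi}+\frac{\abs{\xi_1}}{\abs{\xi}},\qquad [h]_{\dot H^{-1}}=\big\lVert\abs{\xi}^{-1}\hat h\big\rVert_{L^2},\qquad \norm{d}=\norm{d}_{\cD^s}.
\]
The space $C^k_b$ consists of the functions whose derivatives of order at most $k$ are bounded and continuous up to the boundary. In $C^k_0$ these derivatives also vanish at infinity. Constants in $\lesssim$ and $\asymp$ may depend on $n,b,\sigma,A,\varphi$ and on Sobolev indices. The letter $K$ always denotes a compact subset of $\cP$, and a subscript $K$ allows a constant to depend on it.

We define the real matrix $B$ by $Ba=(DA(0)(a,0))'$ for $a\in\R^{n-1}$. Letting $y\to0$ along rays in \eqref{eq:A}, and then separating real and imaginary parts, we find
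\begin{equation}\label{eq:B}
\Re(Ba\cdot\bar a)\ge\theta\abs{a}^2\qquad\text{for }a\in\C^{n-1}.
\end{equation}

Section~\ref{sec:ode} solves the linear problem at one frequency, and Section~\ref{sec:linear} integrates over frequencies. Section~\ref{sec:nonlinear} proves the two theorems.

\section{The $\gamma$-Stokes equations at a fixed frequency}\label{sec:ode}

Fix $(\alpha,\gamma)\in K$ and $\xi\in\R^{n-1}\setminus\{0\}$. Within this section $\nabla$ stands for $(i\xi,\p_n)$, and all constants may depend on $K$ but not on $\xi$. Linearizing \eqref{eq:flat} at rest, with the slip condition written as in \eqref{eq:M}, leads to the following problem for $u:(0,b)\to\C^n$, $p:(0,b)\to\C$, and $\eta\in\C$:
\begin{equation}\label{eq:ode}
\begin{cases}
\diverge S(p,u)-i\gamma\xi_1u+(i\xi\eta,0)=f,\quad \diverge u=g & \text{in }(0,b),\\
u_n+i\gamma\xi_1\eta=h,\quad S(p,u)e_n-\sigma\abs{\xi}^2\eta e_n=k & \text{at }x_n=b,\\
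Bu'-\alpha\p_nu'=(1+\alpha\lambda)l,\quad u_n=0 & \text{at }x_n=0.
\end{cases}
\end{equation}
Here $f$ and $g$ are arbitrary functions and $(h,k,l)\in\C\times\C^n\times\C^{n-1}$. With $P=p+\eta$ and $\kappa=\abs{\xi}^2-i\gamma\xi_1$, the first line is equivalent to
\begin{align}
\p_nu_n&=g-i\xi\cdot u',\label{eq:a}\\
\p_np&=f_n+\p_ng+\p_n^2u_n-\kappa u_n,\label{eq:b}\\
\p_n^2u'&=i\xi P-F,\qquad\text{where } F=f'+i\xi g-\kappa u'.\label{eq:c}
\end{align}
Integrating \eqref{eq:a} gives a second form of the kinematic condition:
\begin{equation}\label{eq:kin}
i\gamma\xi_1\eta=h-u_n(b)=h_*+i\xi\cdot\int_0^bu',\qquad\text{where } h_*=h-\int_0^bg.
\end{equation}

We work with the norms $\norm{v}_j=\sum_{m=0}^j\lambda^{j-m}\norm{\p_n^mv}_{L^2(0,b)}$, for which $\norm{v}_{j+1}\asymp\lambda\norm{v}_j+\norm{\p_nv}_j$. The first lemma collects one-dimensional forms of the trace, Korn, and Ne\v{c}as inequalities.

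\begin{lem}\label{lem:1d}
Functions on $(0,b)$ obey these bounds whenever the right sides are finite.
\begin{enumerate}
\item $\lambda^{j+1/2}\sup\abs{v}\lesssim\norm{v}_{j+1}$ for $j\ge0$.
\item $\norm{u}_1\lesssim\norm{\D u}_0+\abs{u(0)}$ for $u\in H^1((0,b);\C^n)$.
\item If $Q=\p_nv+F$, then $\norm{Q}_0\lesssim\lambda^{-1}\norm{\p_nQ}_0+\lambda\norm{v}_0+\norm{F}_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first item follows from $\sup\abs{v}^2\lesssim\norm{v}_0^2+\norm{v}_0\norm{\p_nv}_0$. The second is Lemma~\ref{lem:korn} applied to $e^{i\xi\cdot x'}u(x_n)$.

For the third, work first on $(0,1)$ and fix $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. Then $\norm{Q-\int Q\chi}_{L^2}\lesssim\norm{\p_nQ}_{L^2}$ and $\int Q\chi=\int(F\chi-v\p_n\chi)$. By scaling, on any interval of length $\ell$ we have
\[
\norm{Q}_{L^2}\lesssim\ell\norm{\p_nQ}_{L^2}+\ell^{-1}\norm{v}_{L^2}+\norm{F}_{L^2}.
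\]
Divide $(0,b)$ into $\lceil\lambda\rceil$ equal intervals and add the squares of these bounds.
\end{proof}

For an integer $r\ge0$, we measure the solution and the data by
\begin{align*}
E_r&=\norm{u}_{r+2}+\norm{p}_{r+1}+\lambda^{r+3/2}\omega\abs{\eta},\\
Y_r&=\norm{f}_r+\norm{g}_{r+1}+\lambda^{r+3/2}(\abs{h}+\abs{l})+\lambda^{r+1/2}\abs{k}+\lambda^{r+1}\abs{h_*}/\abs{\xi}.
\end{align*}
All of the linear theory rests on the next estimate.

\begin{thm}\label{thm:est}
If $(u,p,\eta)\in H^{r+2}\times H^{r+1}\times\C$ solves \eqref{eq:ode}, then $E_r\asymp Y_r$.
\end{thm}

\begin{proof}
Boundary values will always be estimated by the first item of Lemma~\ref{lem:1d}. The bound $Y_r\lesssim E_r$ then follows term by term from \eqref{eq:ode} and \eqref{eq:kin}, once we note that $\abs{l}\lesssim\abs{u'(0)}+\lambda^{-1}\abs{\p_nu'(0)}$. For the converse, write $E=E_0$, $Y=Y_0$, and $R=\lambda\norm{u}_1+Y$.

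\smallskip
\textbf{Step 1}: The energy estimate $R^2\lesssim Y(E+Y)$. The momentum equation is $\diverge S(P,u)-i\gamma\xi_1u=f$. We multiply it by $\bar u$, integrate by parts, and take real parts. At the top, $S(P,u)e_n=k+(1+\sigma\abs{\xi}^2)\eta e_n$, and the kinematic condition gives $\Re(\eta\bar u_n)=\Re(\eta\bar h)$. At the bottom, $S(P,u)e_n\cdot\bar u=-\p_nu'\cdot\bar u'$. Hence
\begin{equation}\label{eq:energy}
\tfrac12\norm{\D u}_0^2+\Re\big(\p_nu'(0)\cdot\bar u'(0)\big)
=\Re\Big(\int_0^b(f\cdot\bar u+p\bar g)-k\cdot\bar u(b)-\eta\bar h_*-\sigma\abs{\xi}^2\eta\bar h\Big).
\end{equation}
Each term on the right is $O(\lambda^{-2}YE)$. For the last two, this uses $\abs{\xi}\abs{\eta}\le\lambda^{-3/2}E$.

To treat the bottom term, set
\[
a=u'(0)-B^{-1}l,\qquad \tau=\p_nu'(0)+\lambda l.
\]
The slip condition becomes $Ba=\alpha\tau$. If $\alpha=0$, then $a=0$. If $\alpha>0$, then $\Re(\tau\cdot\bar a)\ge\theta\abs{a}^2/\alpha$ by \eqref{eq:B}. In both cases $\abs{a}^2\lesssim\Re(\tau\cdot\bar a)$, because $\alpha$ is bounded on $K$. Moreover $\abs{l}\le\lambda^{-3/2}Y$, so
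\[
\abs{\tau\cdot\bar a-\p_nu'(0)\cdot\bar u'(0)}\lesssim\abs{l}\big(\lambda\abs{u'(0)}+\abs{\p_nu'(0)}+\lambda\abs{l}\big)\lesssim\lambda^{-2}Y(E+Y).
\]
Since $\abs{u(0)}\lesssim\abs{a}+\abs{l}$, we obtain $\norm{\D u}_0^2+\abs{u(0)}^2\lesssim\lambda^{-2}Y(E+Y)$ from \eqref{eq:energy}. The second item of Lemma~\ref{lem:1d} finishes this step.

\smallskip
\textbf{Step 2}: The bound $E\lesssim R$. We have $\abs{\kappa}\lesssim\lambda^2$, so $\norm{F}_0\lesssim R$. Equation \eqref{eq:a} gives $\norm{u_n}_2\lesssim R$, and then \eqref{eq:b} gives $\norm{\p_nP}_0=\norm{\p_np}_0\lesssim R$. By \eqref{eq:c}, the third item of Lemma~\ref{lem:1d} applies with $Q=i\xi P$ and $v=\p_nu'$, and it yields $\abs{\xi}\norm{P}_0\lesssim R$. Returning to \eqref{eq:c}, we conclude that
\[
\norm{u}_2\lesssim R,\qquad \abs{\xi}\abs{P(b)}\lesssim\lambda^{-1/2}\abs{\xi}\norm{P}_1\lesssim\lambda^{1/2}R.
\]

We turn to $\eta$. The normal stress condition shows that
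\begin{equation}\label{eq:ptop}
\abs{P(b)-(1+\sigma\abs{\xi}^2)\eta}=\abs{p(b)-\sigma\abs{\xi}^2\eta}=\abs{k_n+2\p_nu_n(b)}\lesssim\lambda^{-1/2}R,
\end{equation}
and the two forms of \eqref{eq:kin} show that $\abs{\xi_1}\abs{\eta}\lesssim\min\{\lambda^{-3/2},\abs{\xi}\}R\lesssim\lambda^{-5/2}\abs{\xi}R$. Therefore
\[
(1+\sigma\abs{\xi}^2)\abs{\xi}\abs{\eta}\lesssim\lambda^{1/2}R
\qquad\text{and}\qquad
\lambda^{5/2}\frac{\abs{\xi_1}}{\abs{\xi}}\abs{\eta}\lesssim R.
\]
If $\sigma>0$, these two bounds give $\lambda^{3/2}\omega\abs{\eta}\lesssim R$. If $n=2$, the second alone gives it, since then $\abs{\xi_1}=\abs{\xi}$.

It remains to bound $\lambda\norm{p}_0$. For $\abs{\xi}\ge1$ we have $\lambda\norm{p}_0\lesssim\abs{\xi}\norm{P}_0+\abs{\xi}\abs{\eta}\lesssim R$. For $\abs{\xi}\le1$ we use \eqref{eq:ptop} to get $\lambda\norm{p}_0\lesssim\abs{p(b)}+\norm{\p_np}_0\lesssim R$.

\smallskip
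\textbf{Step 3}: Conclusion. The first two steps give $E^2\lesssim Y(E+Y)$, and so $E_0\lesssim Y_0$. For $r\ge1$, equations \eqref{eq:a}, \eqref{eq:b}, and \eqref{eq:c} bound $\norm{u_n}_{r+2}$, $\norm{p}_{r+1}$, and $\norm{u'}_{r+2}$, in this order, by a multiple of $\lambda E_{r-1}+Y_r$. Thus $E_r\lesssim\lambda E_{r-1}+Y_r$. Since $\lambda Y_{r-1}\le Y_r$, induction completes the proof.
\end{proof}

Existence now follows by counting constants.

\begin{cor}\label{cor:ode}
For $f\in H^r$, $g\in H^{r+1}$, and $(h,k,l)\in\C^{2n}$, problem \eqref{eq:ode} has exactly one solution in $H^{r+2}\times H^{r+1}\times\C$.
\end{cor}

\begin{proof}
Once \eqref{eq:a} is substituted into \eqref{eq:b}, equations \eqref{eq:a}--\eqref{eq:c} form a first order system for $(u',\p_nu',u_n,p)$ with constant coefficients and a source in $H^r$. Its solutions lie in $H^{r+1}$, and \eqref{eq:a} then gives $u\in H^{r+2}$. For fixed $f$ and $g$, the triples $(u,p,\eta)$ that solve this system with $u_n(0)=0$ are therefore parameterized by
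\[
(u'(0),\p_nu'(0),p(0),\eta)\in\C^{2n}.
\]
The boundary data $(h,k,l)\in\C^{2n}$ depend affinely on these parameters. The linear part of this affine map is injective, by Theorem~\ref{thm:est} with zero data. Hence the map is bijective.
\end{proof}

\section{Linear analysis in the strip}\label{sec:linear}

\subsection{Preliminaries}

We begin with the function spaces.

\begin{defn}\label{def:spaces}
Let $t\ge1$, and let $r\ge0$ be an integer.
\begin{enumerate}
\item $X^t$ is the space of real tempered distributions $\eta$ on $\R^{n-1}$ with $\hat\eta\in L^1_{\mathrm{loc}}$ and
\[
\norm{\eta}_{X^t}:=\norm{\lambda^{t-1}\omega\hat\eta}_{L^2}\asymp\norm{\nabla'\eta}_{H^{t-1}}+[\p_1\eta]_{\dot H^{-1}}<\infty.
\]
\item $\cX^r$ is the space of $(u,p,\eta)\in H^{r+2}(\Omega;\R^n)\times H^{r+1}(\Omega)\times X^{r+5/2}$ with $u_n=0$ on $\Sigma_0$. It carries the product norm.
\item $\cY^r$ is the space of
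\[
(f,g,h,k,l)\in H^r(\Omega;\R^n)\times H^{r+1}(\Omega)\times H^{r+3/2}(\Sigma_b)\times H^{r+1/2}(\Sigma_b;\R^n)\times H^{r+3/2}(\Sigma_0;\R^{n-1})
\]
for which $[h-\int_0^bg\,dx_n]_{\dot H^{-1}}$ is finite. Its norm is this quantity plus the product norm.
\end{enumerate}
\end{defn}

The squared weight $\lambda^{2t-2}\omega^2$ is comparable to $(\xi_1^2+\abs{\xi}^4)/\abs{\xi}^2$ for $\abs{\xi}<1$ and to $\lambda^{2t}$ for $\abs{\xi}\ge1$. Thus $X^t$ is the space of \cite{LT,KT}, with an equivalent norm. We need one of its known properties and include the proof.

\begin{lem}\label{lem:X}
Every measurable $\psi$ with $\psi(-\xi)=\overline{\psi(\xi)}$ and $\lambda^{t-1}\omega\psi\in L^2$ is the Fourier transform of an element of $X^t$. In particular, $X^t$ is complete. Moreover, $X^t\hookrightarrow C_0^j(\R^{n-1})+H^t(\R^{n-1})$ for every $j$.
\end{lem}

\begin{proof}
If $n=2$, then $\omega\ge1$. If $n\ge3$, then $\omega\ge\abs{\xi}^{3/4}(\abs{\xi_1}/\abs{\xi})^{1/4}\ge\abs{\xi_1\xi_2}^{3/8}$. In both cases $1/\omega$ is square integrable on the unit ball, so $\int_{\abs{\xi}<1}\abs{\psi}\lesssim\norm{\omega\psi}_{L^2}$. The part of $\psi$ in this ball therefore has its inverse transform in every $C_0^j$, and the rest has its inverse transform in $H^t$, with the corresponding bounds.
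\end{proof}

\subsection{The isomorphism associated to the linearized problem}

For $(\alpha,\gamma)\in\cP$, define
\begin{multline*}
\Upsilon_{\alpha,\gamma}(u,p,\eta)=\big(\diverge S(p,u)-\gamma\p_1u+(\nabla'\eta,0),\ \diverge u,\ u_n|_{\Sigma_b}+\gamma\p_1\eta,\\
S(p,u)e_n|_{\Sigma_b}+\sigma\Delta'\eta\,e_n,\ M_\alpha[(Bu'-\alpha\p_nu')|_{\Sigma_0}]\big).
\end{multline*}

\begin{thm}\label{thm:iso}
For each integer $r\ge0$, the map $\Upsilon_{\alpha,\gamma}:\cX^r\to\cY^r$ is an isomorphism. Its norm and the norm of its inverse are bounded for $(\alpha,\gamma)\in K$.
\end{thm}

\begin{proof}
The Fourier transform turns the equation $\Upsilon_{\alpha,\gamma}w=(f,g,h,k,l)$ into \eqref{eq:ode}. By Plancherel's theorem,
\[
\norm{w}_{\cX^r}^2\asymp\int E_r^2\,d\xi,\qquad \norm{(f,g,h,k,l)}_{\cY^r}^2\asymp\int Y_r^2\,d\xi.
\]
The factor $\lambda^{r+1}$ in the last term of $Y_r$ is harmless here, because for $\abs{\xi}\ge1$ that term is dominated by those containing $g$ and $h$. Theorem~\ref{thm:est} now gives $\norm{\Upsilon_{\alpha,\gamma}w}_{\cY^r}\asymp_K\norm{w}_{\cX^r}$.

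To prove surjectivity, take data in $\cY^r$ and solve \eqref{eq:ode} for almost every $\xi$ by Corollary~\ref{cor:ode}. The isomorphism in that corollary acts between fixed spaces and depends continuously on $\xi\neq0$. The same is then true of its inverse, so the solution is measurable in $\xi$. By uniqueness, its values at $\xi$ and $-\xi$ are complex conjugates. Finally, $\int E_r^2\,d\xi<\infty$ by Theorem~\ref{thm:est}. In view of Lemma~\ref{lem:X}, the solution is the transform of an element of $\cX^r$.
\end{proof}

\section{Nonlinear analysis}\label{sec:nonlinear}

\subsection{Preliminaries}\label{sec:prelim}

From now on $r\in\{s-1,s\}$, so that $r+1>n/2$. We construct solutions at the level $r=s$ and use the level $r=s-1$ for uniqueness and for the rate of convergence. Writing $z=(\alpha,\gamma,d)$ and $w=(u,p,\eta)$, we define $\Xi(z,w)=(\Xi_1,\dots,\Xi_5)$ by
\begin{align*}
\Xi_1&=\diverge_\cA S_\cA(p,u)+(u-\gamma e_1)\cdot\nabla_\cA u+(\nabla'\eta,0)-\ff\circ\fF-f &&\text{in }\Omega,\\
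\Xi_2&=J\diverge_\cA u &&\text{in }\Omega,\\
\Xi_3&=u\cdot\cN+\gamma\p_1\eta &&\text{on }\Sigma_b,\\
\Xi_4&=\big(S_\cA(p,u)+\sigma\cH(\eta)I-\cT\circ\fF-T\big)\cN &&\text{on }\Sigma_b,\\
\Xi_5&=M_\alpha\big(A(u)'-\alpha\p_nu'\big) &&\text{on }\Sigma_0.
\end{align*}
We will use twice the following identity for vector fields $Z$, which is checked by expanding both sides:
\begin{equation}\label{eq:piola}
J\diverge_\cA Z=\diverge'(JZ')+\p_n(Z_n-\varphi\nabla'\eta\cdot Z').
\end{equation}

Call a map \emph{regular} if it is differentiable and both it and its derivative are Lipschitz on bounded subsets of its domain. Bounded multilinear expressions in regular maps are regular. So is a convergent power series in a Banach algebra, on a small enough ball.

Since $r+1>n/2$, multiplication $H^{r+1}(\Omega)\times H^j(\Omega)\to H^j(\Omega)$ is bounded for $0\le j\le r+1$. Hence
\[
\cM=C_b^{r+1}(\Omega)+H^{r+1}(\Omega)
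\]
is, up to an equivalent norm, a unital Banach algebra of bounded functions that acts boundedly on these spaces $H^j(\Omega)$. By Lemma~\ref{lem:X}, the linear maps $\eta\mapsto\varphi\eta$ and $\eta\mapsto\nabla(\varphi\eta)$ are bounded from $X^{r+5/2}$ to $\cM$.

\begin{prop}\label{prop:Xi}
There is $\rho_0\in(0,1)$ such that, for $r\in\{s-1,s\}$, these statements hold on the ball $\mathcal{B}^r=\{\norm{w}_{\cX^r}<\rho_0\}$.
\begin{enumerate}
\item We have $\abs{u}<\delta$, $\abs{\eta}\le b/2$, and $\abs{J-1}\le1/2$ everywhere.
\item The map $\Xi:\cP\times\cD^s\times\mathcal{B}^r\to\cY^r$ is continuous, and it is $C^1$ where $\alpha>0$.
\item The maps $(d,w)\mapsto\Xi(\alpha,\gamma,d,w)$ are regular, with constants that are uniform for $(\alpha,\gamma)\in K$. Moreover, $\Xi(\alpha,\gamma,0,0)=0$ and $D_w\Xi(\alpha,\gamma,0,0)=\Upsilon_{\alpha,\gamma}$.
\end{enumerate}
\end{prop}

\begin{proof}
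The first item follows from the Sobolev embedding and Lemma~\ref{lem:X}.

For small $\rho_0$, the series $J^{-1}=\sum_{j\ge0}(-\varphi'\eta)^j$ shows that the entries of $\cA$ are regular functions of $\eta$ with values in $\cM$. The spaces $H^{r+1/2}(\R^{n-1})$ and $H^{r+3/2}(\R^{n-1})$ are algebras, and the binomial series in the latter shows that $\cH(\eta)\in H^{r+1/2}$ is regular. By Lemma~\ref{lem:comp}, so are $\ff\circ\fF\in H^r(\Omega)$, $\cT\circ\fF\in H^{r+1}(\Omega)$, and $A(u)\in H^{r+2}(\Omega)$. Taking products and traces, we see that $\Xi_1,\dots,\Xi_4$ are regular functions of $(\gamma,d,w)$ with values in the Sobolev spaces of Definition~\ref{def:spaces}. Integrating \eqref{eq:piola} in $x_n$ with $Z=u$ gives
\begin{equation}\label{eq:flux}
\Xi_3-\int_0^b\Xi_2\,dx_n=\gamma\p_1\eta-\diverge' m,\qquad\text{where } m=\int_0^bJu'\,dx_n.
\end{equation}
Since $m$ is regular with values in $L^2$, this expression is regular with values in $\dot H^{-1}$.

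The parameter $\alpha$ occurs only in
\[
\Xi_5=M_\alpha A(u)'-(1-M_\alpha)\Lambda^{-1}\p_nu'.
\]
Here $A(u)'$ and $\Lambda^{-1}\p_nu'$ are regular with values in $H^{r+3/2}(\Sigma_0)$ and do not involve $\alpha$. On this space $M_\alpha$ has norm at most one. It is strongly continuous in $\alpha\ge0$ by dominated convergence. For $\alpha>0$ it is smooth in the operator norm, because $\abs{\p_\alpha^j(1+\alpha\lambda)^{-1}}\le j!\,\alpha^{-j}$. This proves the asserted continuity and regularity. The value and the derivative at $(d,w)=0$ are read off from the definition of $\Xi$.
\end{proof}

\subsection{Solvability of the flattened system \eqref{eq:flat}}\label{sec:solve}

We first produce small solutions.

\begin{prop}\label{prop:local}
For each $K$ there is $\rho_K\in(0,\rho_0)$ such that these statements hold whenever $(\alpha,\gamma)\in K$ and $\norm{d}\le\rho_K$.
\begin{enumerate}
\item If $r\in\{s-1,s\}$ and $\norm{w_1}_{\cX^r},\norm{w_2}_{\cX^r}\le\rho_K$, then $D_w\Xi(z,w_1):\cX^r\to\cY^r$ is invertible and
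\begin{equation}\label{eq:stab}
\norm{w_1-w_2}_{\cX^r}\lesssim_K\norm{\Xi(z,w_1)-\Xi(z,w_2)}_{\cY^r}.
\end{equation}
\item If $\norm{d}$ is small enough in terms of $K$, then $\Xi(z,w)=0$ has a solution with $\norm{w}_{\cX^s}\lesssim_K\norm{d}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma(w)=w-\Upsilon_{\alpha,\gamma}^{-1}\Xi(z,w)$. For $\norm{d}\le1$ and $w\in\mathcal{B}^r$, Theorem~\ref{thm:iso} and Proposition~\ref{prop:Xi} give
\[
\norm{D\Gamma(w)}_{\cX^r\to\cX^r}\lesssim_K\norm{d}+\norm{w}_{\cX^r},\qquad \norm{\Gamma(0)}_{\cX^s}\lesssim_K\norm{d}.
\]
Choose $\rho_K$ so that $\norm{D\Gamma(w)}\le1/2$ when $\norm{d},\norm{w}_{\cX^r}\le\rho_K$. The first item follows because $\Xi(z,\cdot)=\Upsilon_{\alpha,\gamma}(I-\Gamma)$. If $2\norm{\Gamma(0)}_{\cX^s}\le\rho_K$, then $\Gamma$ is a contraction of the closed ball of radius $2\norm{\Gamma(0)}_{\cX^s}$ in $\cX^s$ into itself. Its fixed point is the required solution.
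\end{proof}

The radius $\rho_K$ may shrink as $K$ grows. To obtain uniqueness in a fixed ball, we show that any solution in such a ball is small when the data are small.

\begin{prop}\label{prop:small}
There is $\rho\in(0,\rho_0)$, independent of $K$, with the following property. If $(\alpha,\gamma)\in K$, $\norm{d}\le1$, $\norm{w}_{\cX^s}<\rho$, and $\Xi(z,w)=0$, then
\[
\norm{w}_{\cX^{s-1}}\lesssim_K\norm{d}^{1/(s+1)}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1}: The velocity. Integrate \eqref{eq:piola} over $\Omega$ with
\[
Z=S_\cA(p,u)u+\tfrac12\abs{u}^2(u-\gamma e_1)\in W^{1,1}(\Omega;\R^n).
\]
Using \eqref{eq:flat}, and in particular $(u-\gamma e_1)\cdot\cN=0$ on $\Sigma_b$, we obtain
\begin{multline*}
\frac12\int_\Omega J\abs{\D_\cA u}^2+\int_{\Sigma_0}\p_nu'\cdot u'+\int_{\R^{n-1}}\nabla'\eta\cdot m+\sigma\gamma\int_{\R^{n-1}}\cH(\eta)\p_1\eta\\
=\int_\Omega J(\ff\circ\fF+f)\cdot u-\int_{\Sigma_b}(\cT\circ\fF+T)\cN\cdot u.
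\end{multline*}
By \eqref{eq:flux} we have $\xi\cdot\hat m=\gamma\xi_1\hat\eta$. The third integral, which is real, thus equals $i\gamma\int\xi_1\abs{\hat\eta}^2\,d\xi$ and must vanish. The fourth equals $-\int\p_1\big(\sqrt{1+\abs{\nabla'\eta}^2}-1\big)=0$. On $\Sigma_0$ we have $u=0$ if $\alpha=0$, and otherwise $\p_nu'\cdot u'=A(u)\cdot u/\alpha\ge\theta\abs{u}^2/\alpha$. Estimating the right side with \eqref{eq:compbound} and the trace theorem, we find
\[
\norm{\D_\cA u}_{L^2(\Omega)}^2+\norm{u}_{L^2(\Sigma_0)}^2\lesssim_K\norm{d}\norm{u}_{H^1}.
\]
Now $\norm{\D u-\D_\cA u}_{L^2}\lesssim\rho\norm{u}_{H^1}$. If $\rho$ is small, independently of $K$, then Lemma~\ref{lem:korn} bounds the left side from below by a multiple of $\norm{u}_{H^1}^2$. Hence $\norm{u}_{H^1}\lesssim_K\norm{d}$. Interpolation with the bound $\norm{u}_{H^{s+2}}\le1$ gives $\norm{u}_{H^{s+1}}\lesssim_K\norm{d}^{1/(s+1)}$.

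\smallskip
\textbf{Step 2}: The pressure and the surface. For $\tilde w=(0,p,\eta)$ we have
\[
\Xi(\alpha,\gamma,0,\tilde w)=\big(\nabla_\cA p+(\nabla'\eta,0),\ 0,\ \gamma\p_1\eta,\ (p+\sigma\cH(\eta))\cN,\ 0\big).
\]
The parameters enter only through the factor $\gamma$ in the third component. We may therefore pass to the fixed values $(\alpha,\gamma)=(0,1)$ at the cost of a constant depending on $K$. Require that $\rho\le\rho_{\{(0,1)\}}$. Then \eqref{eq:stab} at these values, applied to $\tilde w$ and $0$, gives
\[
\norm{\tilde w}_{\cX^{s-1}}\lesssim\norm{\Xi(0,1,0,\tilde w)}_{\cY^{s-1}}
\lesssim_K\norm{\Xi(\alpha,\gamma,0,\tilde w)-\Xi(\alpha,\gamma,d,w)}_{\cY^{s-1}}
\lesssim_K\norm{d}+\norm{u}_{H^{s+1}}.
\]
The last bound is the Lipschitz estimate from Proposition~\ref{prop:Xi}. Together with Step 1, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
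Let $\cO^s=\{\norm{w}_{\cX^s}<\rho\}$, with $\rho$ from Proposition~\ref{prop:small}. The regularity in the first item follows from the Sobolev embedding and Lemma~\ref{lem:X}. Proposition~\ref{prop:Xi} gives $\abs{\eta}\le b/2$ and $\p_n\fF_n=J\ge1/2$, so $\fF$ is a diffeomorphism as smooth as $\eta$. Since elements of $\cO^s$ lie in $C^2\times C^1\times C^2$ and $M_\alpha$ is injective, the classical solutions of \eqref{eq:flat} in $\cO^s$ are exactly the zeros of $\Xi(z,\cdot)$.

By Propositions~\ref{prop:local} and~\ref{prop:small}, for each $K$ we can choose $\varepsilon_K\in(0,\rho_K)$ so that, whenever $(\alpha,\gamma)\in K$ and $\norm{d}<\varepsilon_K$,
\begin{itemize}
\item there is a solution $w(z)$ with $\norm{w(z)}_{\cX^s}\le C_K\norm{d}<\min\{\rho,\rho_K\}$, and
\item every solution in $\cO^s$ has $\cX^{s-1}$ norm at most $\rho_K$.
\end{itemize}
Then \eqref{eq:stab} with $r=s-1$ shows that $w(z)$ is the only solution in $\cO^s$. The second and third items therefore hold for
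\[
\cW^s=\bigcup_K K^\circ\times\{\norm{d}<\varepsilon_K\},
\]
where $K^\circ$ is the interior of $K$ relative to $\cP$.

If $z$ and $z_0$ lie in the same member of this union, then \eqref{eq:stab} gives
\begin{equation}\label{eq:cont}
\norm{w(z)-w(z_0)}_{\cX^r}\lesssim_K\norm{\Xi(z,w(z_0))}_{\cY^r}\qquad\text{for }r\in\{s-1,s\}.
\end{equation}
The right side tends to zero as $z\to z_0$, because $\Xi$ is continuous. Thus the solution map is continuous on $\cW^s$. Where $\alpha>0$, the map $\Xi$ is $C^1$ and $D_w\Xi(z,w(z))$ is invertible. By the implicit function theorem, the solution map is $C^1$, and hence locally Lipschitz, on $\cU^s$.
\end{proof}

\subsection{The solutions to \eqref{eq:flat} as $\alpha\to0$}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $I_*=\{\gamma:\abs{\gamma-\gamma_*}<\abs{\gamma_*}/2\}$, $K=[0,2]\times\overline{I_*}$, and $V(\gamma_*)=I_*\times\{\norm{d}<\varepsilon_K\}$. Then $[0,1]\times V(\gamma_*)\subset\cW^s$. At $\alpha=0$ the system \eqref{eq:flat} is the no-slip problem, so the first two items follow from the uniqueness and continuity in Theorem~\ref{thm:main}. For the third, write $w_0=(u_0,p_0,\eta_0)$ and note that
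\[
\Xi(\alpha,\gamma,d,w_0)=(0,0,0,0,-\alpha M_\alpha\p_nu_0').
\]
Now \eqref{eq:cont} with $r=s-1$ yields
\[
\norm{w_\alpha-w_0}_{\cX^{s-1}}\lesssim_K\alpha\norm{\p_nu_0'}_{H^{s+1/2}(\Sigma_0)}\lesssim\alpha\norm{u_0}_{H^{s+2}(\Omega)}\lesssim_K\alpha\norm{d}.\qedhere
\]
\end{proof}

\appendix

\section{Analysis tools}\label{sec:tools}

The two lemmas below are standard in kind, and versions of them appear in \cite{LT,KT}. We derive them from textbook inequalities.

\subsection{Korn's inequality}

Let $\mathcal{Q}=(0,1)^{n-1}\times(0,b)$, and let $\mathcal{Q}_0$ be its bottom face. Korn's second inequality \cite[Lemma IV.7.6]{BF} states that $\norm{U}_{H^1(\mathcal{Q})}\lesssim\norm{\D U}_{L^2(\mathcal{Q})}+\norm{U}_{L^2(\mathcal{Q})}$ for $U\in H^1(\mathcal{Q};\R^n)$.

\begin{lem}\label{lem:korn}
For $U\in H^1(\mathcal{Q};\C^n)$ we have $\norm{U}_{H^1(\mathcal{Q})}\lesssim\norm{\D U}_{L^2(\mathcal{Q})}+\norm{U}_{L^2(\mathcal{Q}_0)}$. The same bound holds with $(\Omega,\Sigma_0)$ in place of $(\mathcal{Q},\mathcal{Q}_0)$.
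\end{lem}

\begin{proof}
We may take $U$ real. If the first bound failed, its right side would tend to zero along a sequence of unit vectors in $H^1(\mathcal{Q})$. By Rellich's theorem and Korn's second inequality, a subsequence would converge in $H^1$ to some $U\neq0$ with $\D U=0$ and $U|_{\mathcal{Q}_0}=0$. Then $U=a+Wx$ with $W$ skew-symmetric, and the boundary condition gives $a=0$ and $We_j=0$ for $j<n$. This forces $W=0$, a contradiction. Summing over translates of $\mathcal{Q}$ gives the second bound.
\end{proof}

\subsection{Composition operators between Sobolev spaces}

Moser's inequality \cite[Chapter 13, Proposition 3.9]{Tay} states that $\norm{\Phi(u)}_{H^k}\le C(\Phi,k,L)(1+\norm{u}_{H^k})$ when $\Phi$ is smooth, $\Phi(0)=0$, $k\ge0$ is an integer, and $u\in H^k(\R^n)$ satisfies $\abs{u}\le L$. For $k>n/2$, an extension operator then shows that $u\mapsto\Phi(u)$ preserves bounded subsets of $H^k(\Omega)$. We keep the terminology of Section~\ref{sec:prelim}.

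\begin{lem}\label{lem:comp}
Let $r\in\{s-1,s\}$, and let $j$ be an integer with $0\le j\le r+1$.
\begin{enumerate}
\item The map $u\mapsto A(u)$ is regular from $H^{r+2}(\Omega;\R^n)$ to itself.
\item For $G\in H^{j+2}(\R^n)$ and $\eta$ in a small ball about $0$ in $X^{r+5/2}$, the map $(G,\eta)\mapsto G\circ\fF\in H^j(\Omega)$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
On bounded sets of $u$, Moser's inequality bounds $A(u)$ in $H^{r+2}(\Omega)$, and it bounds the entries of $DA(u)$ and $D^2A(u)$ in the algebra $\R+H^{r+2}(\Omega)$. Taylor's formula with integral remainder then gives
\[
\norm{A(u+v)-A(u)-DA(u)v}_{H^{r+2}}\lesssim\norm{v}_{H^{r+2}}^2,\qquad
\norm{DA(u+v)-DA(u)}_{H^{r+2}}\lesssim\norm{v}_{H^{r+2}}
\]
on bounded sets. This proves the first item.

For the second, write $C_\eta G=G\circ\fF$, and take the ball so small that $J\ge1/2$. Uniformly in $\eta$,
\begin{equation}\label{eq:compbound}
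\norm{C_\eta G}_{H^j(\Omega)}\lesssim\norm{G}_{H^j(\R^n)}.
\end{equation}
For $j=0$ this is a change of variables. The other cases follow by induction, since $\nabla C_\eta G=C_\eta\nabla G+\nabla(\varphi\eta)\,C_\eta\p_nG$ and $\nabla(\varphi\eta)$ is bounded in $\cM$. For Schwartz functions $G$, Taylor's formula gives
\begin{align*}
C_{\eta+\zeta}G-C_\eta G&=\varphi\zeta\int_0^1C_{\eta+t\zeta}\p_nG\,dt,\\
C_{\eta+\zeta}G-C_\eta G-\varphi\zeta\,C_\eta\p_nG&=(\varphi\zeta)^2\int_0^1(1-t)\,C_{\eta+t\zeta}\p_n^2G\,dt.
\end{align*}
By \eqref{eq:compbound}, the $H^j(\Omega)$ norms of these expressions are $O(\norm{\zeta}_{X^{r+5/2}}\norm{G}_{H^{j+1}})$ and $O(\norm{\zeta}_{X^{r+5/2}}^2\norm{G}_{H^{j+2}})$. Both bounds extend to all $G$ by density. The second shows that $\eta\mapsto C_\eta\in\mathcal{L}(H^{j+2}(\R^n);H^j(\Omega))$ is differentiable, with derivative $\zeta\mapsto\varphi\zeta\,C_\eta\p_n$. The first, applied to $G$ and to $\p_nG$, shows that this map and its derivative are Lipschitz. Since $C_\eta G$ is bilinear in $(C_\eta,G)$, the second item follows.
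\end{proof}

\end{document}
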